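# Decay and resonance in multidimensional elastoplasticity with Prandtl–Ishlinskii hysteresis

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the long-time behaviour of a clamped elastoplastic body with hardening, governed by a tensorial Prandtl–Ishlinskii law, on a bounded Lipschitz domain of dimension at most three. Under Rayleigh's law, strong solutions of the unforced system converge to equilibrium at the rate $1/t$, and this rate is optimal. If the yield limits have a sufficiently heavy tail, the same rate holds for all finite-energy solutions, and every bounded force produces bounded vibrations. If the yield limits are bounded, as in classical linear kinematic hardening, we determine the resonance threshold for periodic forces: below it there is a periodic solution, and above it every solution grows linearly. These results carry Krejčí's one-dimensional decay and boundedness theorems, and Caughey's threshold for the bilinear oscillator, over to the three-dimensional system. All of them follow from one estimate, obtained by evaluating the Lagrangian of the flow rule at two different times.

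## 1 Introduction

Rate-independent hysteresis is a standard model for internal friction in solids. In the Prandtl–Ishlinskii model, also called the Iwan model ([I2], [K3]), the material consists of an elastic element in parallel with a family of elastic–perfectly plastic ones. A clamped body $\Omega\subset\mathbb R^3$ then moves according to

$$
\left\{\begin{aligned}
&\ddot u-\operatorname{div}\Big(\mathbb C e(u)+\int_0^\infty s_r\,d\mu(r)\Big)=f &&\text{on }(0,\infty)\times\Omega,\\
&\operatorname{dev}e(\dot u)-\dot s_r\in N_{rZ}(s_r) &&\text{for }\mu\text{-a.e. }r,\\
&u=0 &&\text{on }(0,\infty)\times\partial\Omega.
\end{aligned}\right.\tag{1}
$$

Here $e(u)$ is the linearized strain and $\mathbb C$ is positive definite. The set $Z$ is a convex body in the space of deviators, such as the von Mises ball or the Tresca set, and $N_{rZ}$ is the normal cone to $rZ$. The measure $\mu$ is the distribution of the yield limits. A Dirac mass gives classical linear kinematic hardening. A density which is positive and continuous at $r=0$ gives *Rayleigh's law*, under which the loss in a small cycle is cubic in its amplitude.

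We consider two questions. How fast do free vibrations die out? Does hysteresis prevent resonance?

For the bilinear hysteretic oscillator, Caughey [C] and Iwan [I1] found a critical forcing amplitude above which resonance is unbounded. In one space dimension, Krejčí proved that free oscillations decay like $1/t$, that bounded forces give bounded solutions, and that periodic forces give stable periodic motions ([K4], [K5]). His proofs use the convexity of scalar hysteresis loops. In several dimensions he constructed weak periodic solutions of scalar wave equations with Ishlinskii operators ([K1], [K2]). For (1), well-posedness is classical, but to our knowledge both questions have remained open.

There are three obstacles. Tensorial hysteresis has no ordered loop structure. The dissipation sees only the deviatoric strain, and it grows subquadratically while the energy is quadratic. Finally, residual stresses form an infinite-dimensional set of equilibria.

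We measure the vibration by the distance $M(t)$, in the energy norm, from the state to the set of equilibria. In dimension three our answers are as follows.

- **Decay** (Theorem 4.1 and Proposition 4.2). Under Rayleigh's law, strong solutions with $f=0$ converge to an equilibrium at the optimal rate $1/t$. If also $\int_0^R r\,d\mu\ge cR^{q-1}$ for large $R$ and some $q>4/3$, this holds for all finite-energy solutions.
- **Non-resonance** (Theorem 5.1). Under this tail condition alone, $M$ is bounded for every $f\in L^\infty(0,\infty;L^2)$.
- **The threshold** (Theorem 5.2). If $\int r^2d\mu<\infty$ and $f$ is periodic, a condition of Landesman–Lazer type [LL] gives a periodic solution. The opposite strict inequality forces linear growth.

Hardening is used throughout, so perfect plasticity is not covered.

We express the flow rule as the vanishing of a non-negative Lagrangian $L(s(t),\dot p(t))$, where $p$ is the plastic strain. This device is due to Brezis–Ekeland [BE] and Nayroles [N]. Ghoussoub and Tzou [GT] developed it for evolutions containing an unbounded skew-adjoint operator, which drops out of the integrated identities. Here we study $L(s(t),\dot p(t'))$ for $t\neq t'$. Its integral is controlled by skew-adjointness. Where it is small, the plastic strain advances essentially in one direction, and so carries little oscillation. We combine this with equipartition of energy, a standard tool for damped waves [H], at every dyadic time scale.

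Section 2 contains the setting and the two-time identity. The main estimate is proved in Section 3. It is applied to free vibrations in Section 4 and to forced vibrations in Section 5.

## 2 The Prandtl–Ishlinskii system and its Lagrangian

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. Let $H=L^2(\Omega;\mathbb R^m)$, with scalar product $(\cdot,\cdot)$, and let $V=H^1_0(\Omega;\mathbb R^m)$. We write $\|\cdot\|_q$ for $L^q(\Omega)$ norms. The data are the following.

1. A symmetric, continuous, coercive bilinear form $a$ on $V$, with operator $A:V\to V^*$. We put $\|w\|_V^2=a(w,w)$.
2. An operator $Bw=\mathsf B\nabla w$, where $\mathsf B$ is a constant linear map into a Euclidean space $Y$, such that
$$\|w\|_V\le C\|Bw\|_2\qquad(w\in V).\tag{2}$$
3. A compact convex set $Z\subset Y$ with $0$ in its interior. Its support function $\psi$ satisfies $c|y|\le\psi(y)\le C|y|$.
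4. A nonzero finite positive Borel measure $\mu$ on $(0,\infty)$.

System (1) corresponds to $B=\operatorname{dev}e$. In that case (2) holds for $d\ge2$, since on $V$
$$\|\operatorname{dev}e(w)\|_2^2=\tfrac12\|\nabla w\|_2^2+\big(\tfrac12-\tfrac1d\big)\|\operatorname{div}w\|_2^2 .$$

Set $\kappa(r)=\int_{(0,r]}r'\,d\mu(r')$, and fix $r_0$ with $\kappa(r_0)>0$.

**Definition 2.1** Let $\alpha>0$ and $1\le q<2$. We say that $\mu$ satisfies

- $(R_\alpha)$ if $\kappa(r)\ge cr^{1+\alpha}$ for some $c>0$ and all $0<r\le r_0$;
- $(T_q)$ if $\kappa(r)\ge cr^{q-1}$ for some $c>0$ and all $r\ge r_0$.

Condition $(T_1)$ always holds, and Rayleigh's law gives $(R_1)$. For $1<q<2$, the measure $(1+r)^{q-3}dr$ satisfies $(R_1)$ and $(T_q)$. The value $q=3/2$ corresponds to exactly parabolic Rayleigh loops.

### 2.1 The system as a monotone evolution equation

Let $S=L^2(\Omega\times(0,\infty),dx\,d\mu;Y)$ and $\mathcal H=V\times H\times S$, with Hilbert norm $\|\cdot\|$. The admissible states form the closed convex set
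$$\mathcal C=\{X=(u,v,s)\in\mathcal H;\ s(x,r)\in rZ\text{ a.e.}\}.$$
The internal force is the bounded linear map $\sigma:\mathcal H\to V^*$ given by
$$\langle\sigma(X),w\rangle=a(u,w)+(s,Bw)_S .$$
Our system is
$$\dot u=v,\qquad \dot v+\sigma(X)=f,\qquad Bv-\dot s\in N_{rZ}(s).\tag{3}$$
It has the form $\dot X+\mathcal AX\ni(0,f,0)$, where
$$\mathcal AX=\{(-v,\sigma(X),z-Bv);\ z\in S,\ z\in N_{rZ}(s)\text{ a.e.}\}$$
on $D(\mathcal A)=\{X\in\mathcal C;\ v\in V,\ \sigma(X)\in H\}$.

**Proposition 2.2** *The operator $\mathcal A$ is maximal monotone, and $D(\mathcal A)$ is dense in $\mathcal C$.*

**Proof:** The linear part $X\mapsto(-v,\sigma(X),-Bv)$ is antisymmetric, so $\mathcal A$ is monotone. To solve $X+\mathcal AX\ni(u_1,v_1,s_1)$, put $u=u_1+v$ and $s=\operatorname{Proj}_{rZ}(s_1+Bv)$. The remaining equation is $v+\sigma(X)=v_1$. Its left side is a Lipschitz, strongly monotone function of $v$ from $V$ to $V^*$, hence is onto. Density follows because $V$ is dense in $H$, $H$ is dense in $V^*$, and $A$ is an isomorphism. ∎

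We use the following standard consequences [B, Chapter III]. For $X(0)\in\mathcal C$ and $f\in L^1_{loc}([0,\infty);H)$ there is a unique weak solution, which we call the *finite-energy solution*. Any two solutions satisfy
$$\|X_1(t')-X_2(t')\|\le\|X_1(t)-X_2(t)\|+\int_t^{t'}\|f_1-f_2\|_2\qquad(t\le t').\tag{4}$$
If $X(0)\in D(\mathcal A)$ and $f$ has locally bounded variation, the solution is *strong*: it is locally Lipschitz and satisfies (3) almost everywhere. If moreover $f=0$, its Lipschitz constant is at most $C(\|v(0)\|_V+\|\sigma(X(0))\|_2)$.

The equilibria form the closed convex set $\mathcal E=\{X\in\mathcal C;\ v=0,\ \sigma(X)=0\}$, which contains $0$. Along a solution we write
$$M(t)=\operatorname{dist}(X(t),\mathcal E),\qquad \sigma(t)=\sigma(X(t)).$$

**Lemma 2.3** *We have $\|v\|_2\le M$, and $M$ is comparable to $\|v\|_2+\|\sigma\|_{V^*}$. For $t\le t'$,*
$$M(t')\le M(t)+\int_t^{t'}\|f\|_2,\qquad \|X(t')-X(t)\|\le 2M(t)+\int_t^{t'}\|f\|_2.\tag{5}$$

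**Proof:** The map $X\mapsto(v,\sigma)$ is bounded and linear, and it vanishes on $\mathcal E$. Conversely, $(u-A^{-1}\sigma,0,s)\in\mathcal E$. For (5), apply (4) to $X$ and to the equilibrium nearest to $X(t)$. ∎

### 2.2 The Lagrangian at two different times

Let $X$ be a strong solution, and let $p=Bu-s$ be the plastic strain. Define, pointwise in $(x,r)$,
$$L(t,t')=r\psi(\dot p(t'))-s(t)\cdot\dot p(t')\ge0,$$
and put $\mathcal L(t,t')=\iint L(t,t')\,d\mu\,dx$. The flow rule says that $L(t',t')=0$. Hence
$$L(t,t')=(s(t')-s(t))\cdot\dot p(t').\tag{6}$$

Write $\delta_hg(t)=g(t+h)-g(t)$. Subtract (3) at the times $t+h$ and $t$, and multiply by $\delta_hX$. The antisymmetric part cancels, and (6) gives
$$\tfrac12\tfrac{d}{dt}\|\delta_hX\|^2+\mathcal L(t,t+h)+\mathcal L(t+h,t)=(\delta_hf,\delta_hv).\tag{7}$$

Given a window $J=[t_0,t_0+3T]$, define
$$[g]=\frac1T\int_{t_0+T}^{t_0+2T}g(t)\,dt,\qquad D(\tau)=\frac1T\iint_{\substack{t,t'\in J\\|t-t'|\le\tau}}\mathcal L(t,t')\,dt\,dt'.$$
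Suppose that $M\le N$ on $J$ and $\tau\le T$. Integrating (7) in $t$ and then in $h$, we obtain
$$D(\tau)\le\frac\tau T\sup_{0<h\le\tau}\Big(\tfrac12\|\delta_hX(t_0)\|^2+2N\int_{t_0}^{t_0+3T-h}\|\delta_hf\|_2\,dt\Big).\tag{8}$$

## 3 An amplitude estimate for general motions

We now show that $D$ controls the amplitude. Sums over $h$ or $\tau$ run over the integer powers of $2$. For $0<\rho\le r_0$ with $\kappa(\rho)>0$, put
$$\Theta(\rho)=\sup_{\rho\le r\le r_0}\frac r{\kappa(r)}.$$

**Theorem 3.1** *Assume $(T_q)$, and let $\gamma>d(\frac1q-\frac12)$ and $\eta>0$. There is $\Gamma\ge1$ with the following property. Let $X$ be a strong solution on $J=[t_0,t_0+3T]$, where $T\ge\Gamma$. Suppose that $M\le N$ and $\|f\|_2\le N/\Gamma$ on $J$. Then, whenever $0<\rho\le r_0$ and $\kappa(\rho)>0$,*
$$[M^2]\le\eta N^2+\Gamma\rho^2+\Gamma\sum_{\tau\le\Gamma}\Big(\Theta(\rho)D(\tau)+N\tau^{-\gamma}D(\tau)^{1/q}\Big).\tag{9}$$

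In this section $C$ depends only on the data, $q$ and $\gamma$, while $C_K$ may also depend on a parameter $K$. Put $\gamma_0=d(\frac1q-\frac12)$.

The proof needs two lemmas. The first is a smoothing in space which uses only $Bw$.

**Lemma 3.2** *There are $k_0>0$ and linear maps $R_k:V\to V$, $0<k\le k_0$, such that*
$$\|R_kw\|_V\le C\|w\|_V,\qquad\|w-R_kw\|_2\le Ck\|w\|_V,$$
*and, whenever $Bw=y+z$,*
$$\|R_kw\|_V\le C\big(\|y\|_2+k^{-\gamma_0}\|z\|_q+k\|w\|_V\big).\tag{10}$$

**Proof:** Extend all functions by zero. Since $\Omega$ is Lipschitz, there are finitely many $\beta_j\in C_c^\infty(\mathbb R^d)$ with sum $1$ near $\overline\Omega$, and smooth compactly supported probability densities $\varphi_j$, such that
$$(\operatorname{supp}\beta_j\cap\overline\Omega)+k\operatorname{supp}\varphi_j\subset\Omega\qquad(0<k\le k_0).$$
In a boundary chart, one takes $\varphi_j$ supported in an interior cone. Let $\varphi_{j,k}=k^{-d}\varphi_j(\cdot/k)$ and $R_kw=\sum_j\varphi_{j,k}*(\beta_jw)$. The first two bounds are standard.

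The functions $g_j=\mathsf B(w\otimes\nabla\beta_j)$ belong to $H^1(\mathbb R^d)$ and have sum zero. Therefore
$$BR_kw=\sum_j\varphi_{j,k}*(\beta_jBw)+\sum_j(\varphi_{j,k}*g_j-g_j).$$
The second sum has $L^2$ norm at most $Ck\|w\|_V$. Young's inequality for the first sum, together with (2), gives (10). ∎

Next we decompose in time. For $g$ with values in a Hilbert space, set
$$m_hg(t)=\frac1h\int_t^{t+h}g,\qquad W_hg=\delta_hm_hg .$$
If $g$ is absolutely continuous, then
$$W_hg(t)=\int\chi_h(t'-t)\,\dot g(t')\,dt',\qquad\chi_h(\tau)=\big(1-|\tau/h-1|\big)_+ .\tag{11}$$
The parallelogram law reads
$$\tfrac12\big(\|m_hg(t)\|^2+\|m_hg(t+h)\|^2\big)=\|m_{2h}g(t)\|^2+\tfrac14\|W_hg(t)\|^2.\tag{12}$$
Integrating and telescoping, we get
$$\sum_h\int_{\mathbb R}\|W_hg\|^2\le4\int_{\mathbb R}\|g\|^2.\tag{13}$$

The second lemma bounds the sum of $K/2$ consecutive strain increments by a single increment at scale $Kh$, with a constant independent of $K$.

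**Lemma 3.3** *Assume $(T_q)$. Let $X$ be a strong solution, let $K\ge2$ be even, and put $t_i=t+ih$ for $K/2\le i<K$. Define*
$$b_h(t,x)=\frac1{\kappa(\rho)}\int_{(0,\rho]}|W_hs(t)|\,r\,d\mu,\qquad\Lambda(t,x)=\int_t^{t+2Kh}\!\!\int L(t,t')\,d\mu\,dt'.$$
*There is $C_0$, depending only on $Z$, such that for a.e. $(t,x)$*
$$\sum_i|W_hBu(t_i)|\le C_0|W_{Kh}Bu(t)|+\zeta_h+\xi_1+\xi_2,\tag{14}$$
*where $\zeta_h=\sum_ib_h(t_i)+C_0b_{Kh}(t)$, and $\xi_1,\xi_2\ge0$ satisfy*
$$\xi_1^2\le C_K\Theta(\rho)\Lambda,\qquad\xi_2^q\le C_K\Lambda.\tag{15}$$

**Proof:** The functions $\chi_h(\cdot-t_i)$ have sum at most $1$, and they are supported where $\chi_{Kh}(\cdot-t)\ge\frac12$. By (11), the definition of $L$, and $|s(t)|\le Cr$,
$$
\begin{aligned}
\sum_i|W_hp(t_i)|&\le\frac Cr\int\chi_{Kh}(t'-t)\,r\psi(\dot p(t'))\,dt'\\
&=\frac Cr\Big(s(t)\cdot W_{Kh}p(t)+\int\chi_{Kh}(t'-t)L(t,t')\,dt'\Big)\\
&\le C_0|W_{Kh}p(t)|+\frac{C_0}r\int_t^{t+2Kh}L(t,t')\,dt'.
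\end{aligned}
$$
The quantity $G=\sum_i|W_hBu(t_i)|-C_0|W_{Kh}Bu(t)|$ does not depend on $r$. Since $Bu=p+s$, for $\mu$-a.e. $r$ we have
$$G\le\sum_i|W_hs(t_i)|+C_0|W_{Kh}s(t)|+\frac{C_0}r\int_t^{t+2Kh}L(t,t')\,dt'.\tag{16}$$

Put $\xi=(G-\zeta_h)_+$. Integrating (16) against $r\,d\mu$ over $(0,\rho]$ gives $\xi\kappa(\rho)\le C_0\Lambda$.

The terms containing $s$ in (16) are also bounded by $C_1Kr$, with $C_1$ depending only on $Z$. Thus for $\mu$-a.e. $r\le r_\xi:=\xi/(2C_1K)$ we have $r\xi\le2C_0\int_t^{t+2Kh}L\,dt'$. Integration gives $\xi\kappa(r_\xi)\le2C_0\Lambda$.

If $r_\xi\le r_0$, let $\bar r=\max(\rho,r_\xi)$. Then
$$\xi^2\le2C_1K\bar r\xi\le2C_1K\Theta(\rho)\,\xi\kappa(\bar r)\le C_K\Theta(\rho)\Lambda.$$
If $r_\xi>r_0$, then $(T_q)$ gives $\xi^q\le C_K\Lambda$. Take $\xi_1$ and $\xi_2$ to be the restrictions of $\xi$ to these two sets. ∎

**Proof of Theorem 3.1:** Let $K\ge\max(2,1/k_0)$ be a power of $2$, to be fixed at the end. We shall take $\Gamma\ge K^3$, so that $T\ge K^3$ and $\|f\|_2\le N/K^2$. All times used below then lie in $J$, and (5) gives
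$$\|\delta_hX\|\le3N,\qquad\|W_hX\|\le3N\qquad(h\le K^2).$$
Choose $\theta\in(0,1]$ with $(1+\theta)\gamma_0\le\gamma$. Put $E_h=[\|W_hX\|^2]$ and, for dyadic $h\le K$,
$$\varepsilon_h=\frac1K\Big(\frac hK\Big)^\theta,\qquad k=\frac hK\,\varepsilon_h.$$
Then $\sum_{h\le K}\varepsilon_h\le C/K$, and each of $k$, $k/h$, $h/K^2$ and $Kh/T$ is at most $\varepsilon_h$. In particular, if a function bounded by $CN^2$ is translated by at most $Kh$, its mean $[\,\cdot\,]$ changes by at most $CN^2\varepsilon_h$.

*Step 1: equipartition.* Let $Q=\langle W_h\sigma,W_hu\rangle$. Then
$$\tfrac d{dt}(W_hv,W_hu)=\|W_hv\|_2^2-Q+(W_hf,W_hu).$$
By (11), $\|W_hu\|_2\le hN$. Hence $[\|W_hv\|_2^2]\le[Q]+CN^2\varepsilon_h$.

We also have
$$Q=\|W_hu\|_V^2+\|W_hs\|_S^2+(W_hs,W_hp)_S .$$
By (6),
$$\delta_hs(t'')\cdot\dot p(t')=L(t'',t')-L(t''+h,t')\ge-L(t''+h,t'),$$
and therefore
$$(W_hs,W_hp)_S(t)\ge-\frac1h\int_{t+h}^{t+2h}\int_t^{t+2h}\mathcal L(t'',t')\,dt'\,dt''.$$
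The mean of the right side is at least $-D(2h)$. Altogether,
$$E_h\le2[Q]+D(2h)+CN^2\varepsilon_h.\tag{17}$$

*Step 2: smoothing in space.* The equation of motion gives $W_h\sigma=W_hf-h^{-1}\delta_h\delta_hv$. So $W_h\sigma\in H$, with norm at most $CN/h$. Let $\widetilde Q=\langle W_h\sigma,R_kW_hu\rangle$. By Lemma 3.2,
$$|Q-\widetilde Q|\le CN^2k/h\le CN^2\varepsilon_h,\qquad|\widetilde Q|\le CN^2.\tag{18}$$

*Step 3: passage from scale $h$ to scale $Kh$.* Split each vector $W_hBu(t_i)$ in proportion to the terms on the right of (14). This gives $W_hBu(t_i)=y_i+y_i'+z_i$, where
$$\sum_i|y_i|\le C_0|W_{Kh}Bu(t)|,\qquad|y_i'|\le\zeta_h+\xi_1,\qquad|z_i|\le\xi_2 .$$
In particular $\sum_i\|y_i\|_2^2\le C\|W_{Kh}X(t)\|^2$. By (10) and Young's inequality,
$$|\widetilde Q(t_i)|\le\tfrac14\|W_hX(t_i)\|^2+C\big(\|y_i\|_2^2+\|\zeta_h\|_2^2+\|\xi_1\|_2^2+Nk^{-\gamma_0}\|\xi_2\|_q+kN^2\big).$$

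We average this over the $K/2$ indices $i$ and then over $t$. Since $[\int_\Omega\Lambda]\le D(2Kh)$, the bounds (15) and Jensen's inequality give
$$[\|\xi_1\|_2^2]\le C_K\Theta(\rho)D(2Kh),\qquad[\|\xi_2\|_q]\le C_KD(2Kh)^{1/q}.$$
Moreover $k^{-\gamma_0}\le C_K(2Kh)^{-\gamma}$ and $D(2h)\le C\Theta(\rho)D(2Kh)$. Using (17), (18) and the remark on translations, we find, with $\tau=2Kh$,
$$E_h\le\tfrac12E_h+\frac CKE_{Kh}+CN^2\varepsilon_h+C[\|\zeta_h\|_2^2]+C_K\Big(\Theta(\rho)D(\tau)+N\tau^{-\gamma}D(\tau)^{1/q}\Big).\tag{19}$$

*Step 4: summation.* The sum $\Sigma=\sum_{h\le K}E_h$ is finite because $X$ is Lipschitz on $J$. Also
$$\sum_{h\le K}E_{Kh}\le\Sigma+9N^2\log_2K.$$
For $r\le\rho$ we have $|s|\le C\rho$. Jensen's inequality in the definition of $b_h$, and (13) applied to $s\mathbf 1_J$ for each $(x,r)$, therefore give
$$\sum_{h\le K}[\|\zeta_h\|_2^2]\le C_K\rho^2.$$
Sum (19) over $h\le K$. For large $K$ the terms in $\Sigma$ can be absorbed on the left, and
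$$\Sigma\le C\frac{\log K}KN^2+C_K\rho^2+C_K\sum_{\tau\le2K^2}\Big(\Theta(\rho)D(\tau)+N\tau^{-\gamma}D(\tau)^{1/q}\Big).\tag{20}$$

Finally, let $g=(v,\sigma)\in H\times V^*$. This is a bounded linear image of $X$, and its norm is comparable to $M$. Take means in (12) and sum over $h\le K/2$. Since $m_hg\to g$ uniformly as $h\to0$,
$$[\|g\|^2]\le[\|m_Kg\|^2]+C\Sigma+CN^2/K.$$
By (3), $m_Kg=(K^{-1}\delta_Ku,\ m_Kf-K^{-1}\delta_Kv)$, which has norm at most $CN/K$. Thus $[M^2]\le C\Sigma+CN^2/K$. Estimate (9) follows from (20) by fixing $K$ large in terms of $\eta$, and then $\Gamma$ large in terms of $K$. ∎

## 4 Decay of free vibrations

### 4.1 Convergence to equilibrium

**Theorem 4.1** *Let $f=0$, and assume that $\kappa(r)>0$ for every $r>0$.*

1. *If $d\le3$, every finite-energy solution converges in $\mathcal H$ to an equilibrium $X_\infty$.*
2. *Let $d\le3$ and assume $(R_\alpha)$. For each $R>0$ there is $C_R$ such that every strong solution with $\|v(0)\|_V+\|\sigma(0)\|_2\le R$ satisfies*
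$$\|X(t)-X_\infty\|\le C_R(1+t)^{-1/\alpha}.\tag{21}$$
3. *In any dimension, assume $(R_\alpha)$ and $(T_q)$ with $q>2-2/d$. Then every finite-energy solution with $M(0)\le R$ converges to an equilibrium and satisfies (21).*

**Proof:** By (5), $M$ is non-increasing. If $M(t)\to0$, then $X(t)$ converges to some $X_\infty\in\mathcal E$, and $\|X(t)-X_\infty\|\le2M(t)$. So it suffices to estimate $M$.

Let $X$ be a strong solution with Lipschitz constant $\ell$, and suppose that $M(t_0)\le N$. By (5) and (8),
$$D(\tau)\le\frac{\tau\min(2N,\ell\tau)^2}{2T}\le\frac1T\min\big(2N^2\tau,\ N\ell\tau^2\big).\tag{22}$$
We apply Theorem 3.1 with $\eta=1/16$ and $\rho=\min\big(r_0,N/(4\sqrt\Gamma)\big)$.

If $d\le3$, take $q=1$ and $\gamma=7/4$. Then (9) and (22) give
$$M(t_0+2T)^2\le[M^2]\le\frac{N^2}8+CN^2\,\frac{\Theta(\rho)+\ell}T .$$
Hence $M$ falls from $N$ to $N/2$ within a time $C(1+\ell+\Theta(\rho))$. This shows that $M\to0$ for strong solutions. Assertion 1 follows by density and (4).

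Under $(R_\alpha)$ we have $\Theta(\rho)\le C(1+N^{-\alpha})$. In assertion 2, both $\ell$ and $M(0)$ are at most $CR$. Adding the successive halving times, we find that $M(t)\le2^{-j}CR$ for $t\ge C_R2^{j\alpha}$. This is (21).

In assertion 3, the condition on $q$ lets us choose $\gamma\in(\gamma_0,1/q)$. Using only the first bound in (22), we obtain
$$M(t_0+2T)^2\le\frac{N^2}8+CN^2\frac{\Theta(\rho)}T+CN\Big(\frac{N^2}T\Big)^{1/q}.$$
The halving time is now at most $C(1+N^{-\alpha}+N^{2-q})$, independently of $\ell$. Thus $M(t)\le C_R(1+t)^{-1/\alpha}$ for strong solutions with $M(0)\le R+1$. By density, the same bound holds for all solutions with $M(0)\le R$. ∎

### 4.2 Optimality of the rate

Let $A_0=A+\mu((0,\infty))B^*B$ be the elastic operator of the virgin material. Suppose that $A_0\phi=\lambda^2\phi$ for some $\lambda>0$ and some nonzero $\phi\in V\cap W^{2,\infty}$. This holds for (1) if $\partial\Omega$ and $\mathbb C$ are smooth.

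**Proposition 4.2** *Let $X_\varepsilon$ be the solution with $f=0$ and initial state $(0,\varepsilon\phi,0)$.*

1. *If $\kappa(r)\le Cr^{1+\alpha}$ for small $r$, there is $c>0$ such that, for all large $t$,*
$$\sup_{0<\varepsilon\le1}\operatorname{dist}(X_\varepsilon(t),\mathcal E)\ge c\,t^{-1/\alpha}.$$
2. *If $\kappa(r)=0$ for some $r>0$, then $X_\varepsilon$ is periodic and non-constant for small $\varepsilon$.*

So the uniform rate (21) cannot be improved, and the assumption $\kappa>0$ in Theorem 4.1 is necessary.

**Proof:** Let $w=\varepsilon\lambda^{-1}\phi\sin\lambda t$. Take $\rho=C\varepsilon$, with $C$ so large that $Bw\in\rho Z$ everywhere. Put $\nu=\mu((0,\rho])$ and
$$\widetilde X=(w,\dot w,\mathbf 1_{r>\rho}Bw)\in\mathcal C.$$
Then $\widetilde X(0)=X_\varepsilon(0)$ and $\sigma(\widetilde X)=\lambda^2w-\nu B^*Bw$. Consequently
$$\dot{\widetilde X}+\mathcal A\widetilde X\ni(0,-\nu B^*Bw,-\mathbf 1_{r\le\rho}B\dot w).$$
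If $\nu=0$, then $X_\varepsilon=\widetilde X$, which proves assertion 2.

In assertion 1, a dyadic decomposition of $(0,\rho]$ gives $\nu\le C\varepsilon^\alpha$. By (4), $\|X_\varepsilon(t)\|\le C\varepsilon$. Monotonicity then yields
$$\tfrac12\tfrac d{dt}\|X_\varepsilon-\widetilde X\|^2\le\nu(B^*Bw,v-\dot w)+(s,\mathbf 1_{r\le\rho}B\dot w)_S\le C\big(\nu\varepsilon^2+\kappa(\rho)\varepsilon\big)\le C\varepsilon^{2+\alpha}.$$
For small $\varepsilon$, Lemma 2.3 and the formula for $\sigma(\widetilde X)$ give $\operatorname{dist}(\widetilde X(t),\mathcal E)\ge c\varepsilon$ for all $t$. Therefore
$$\operatorname{dist}(X_\varepsilon(t),\mathcal E)\ge\varepsilon\big(c-C\sqrt{t\varepsilon^\alpha}\big).$$
Take $\varepsilon$ to be a small multiple of $t^{-1/\alpha}$. ∎

## 5 Resonance in forced vibrations

### 5.1 Unbounded yield limits and bounded forces

**Theorem 5.1** *Assume $(T_q)$ with $q>\max(1,2-2/d)$. Let $F\ge1$, and let $\|f(t)\|_2\le F$ for a.e. $t>0$. Then every finite-energy solution satisfies*
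$$\sup_{t\ge0}M(t)\le C\big(M(0)+F^{1/(q-1)}\big),\qquad\limsup_{t\to\infty}M(t)\le CF^{1/(q-1)}.$$
*In particular, its kinetic energy is bounded.*

**Proof:** Apply Theorem 3.1 with $\gamma\in(\gamma_0,1/q)$, $\eta=1/128$ and $\rho=r_0$. First let $X$ be strong, and suppose that $M(t_0)<N_0$, where $N_0\ge12\Gamma F$. Take $T=N_0/(12F)$ and $N=2N_0$.

By (5), the hypotheses of Theorem 3.1 hold, and $\|\delta_hX(t_0)\|\le3N_0$ for $h\le\Gamma$. So (8) gives $D(\tau)\le C\tau N_0F$, and (9) becomes
$$[M^2]\le\frac{N_0^2}{32}+C\big(1+N_0F+N_0(N_0F)^{1/q}\big).$$
Let $N_*=C_2F^{1/(q-1)}$. If $C_2$ is large, then $N_*\ge12\Gamma F$, and the right side is at most $N_0^2/16$ for all $N_0\ge N_*$. In that case $M\le N_0/4$ at some point of the middle third of $J$. By (5), we have proved that for $N_0\ge N_*$,
$$M(t_0)<N_0\quad\Longrightarrow\quad M\le2N_0\text{ on }J\ \text{ and }\ M(t_0+3T)\le N_0/2 .$$

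This implication extends to finite-energy solutions by (4). Indeed, we may approximate the initial state from $D(\mathcal A)$, and approximate $f$ in $L^1_{loc}$ by Lipschitz forces with the same bound.

Start from $N_0=\max(N_*,2M(0))$ and iterate, replacing $N_0$ by $\max(N_*,3N_0/4)$ at each step. Each window has length at least $3\Gamma$, so the windows cover $[0,\infty)$. Both estimates follow. ∎

### 5.2 Saturating materials and periodic forces

We now assume that $\int r^2d\mu<\infty$, and we put $\kappa_\infty=\int r\,d\mu$. This includes every material with finitely many yield surfaces. The component $s$ is then bounded on $\mathcal C$, so that
$$M\le\|X\|\le C(1+M).\tag{23}$$

Fix a period $P>0$. Let $\mathcal W$ be the space of $P$-periodic solutions $w\in C(\mathbb R;V)\cap C^1(\mathbb R;H)$ of $\ddot w+Aw=0$. For $w\in\mathcal W$ define
$$\Psi(w)=\sup\sum_i\int_\Omega\psi\big(Bw(t_{i+1})-Bw(t_i)\big)\,dx\in[0,\infty],$$
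where the supremum is over the partitions of a period. The functional $\Psi$ is convex, lower semi-continuous and translation invariant. It equals $\int_0^P\int_\Omega\psi(B\dot w)$ when $w\in C^1(\mathbb R;V)$.

**Theorem 5.2** *Let $d\le3$ and $\int r^2d\mu<\infty$. Let $f:\mathbb R\to H$ be $P$-periodic and of bounded variation on a period.*

1. *Suppose that*
$$\int_0^P(f,\dot w)\,dt<\kappa_\infty\Psi(w)\qquad\text{for every }w\in\mathcal W\setminus\{0\}.\tag{24}$$
*Then (3) has a $P$-periodic finite-energy solution, and all solutions are bounded in $\mathcal H$.*
2. *Suppose that $\int_0^P(f,\dot w)\,dt>\kappa_\infty\Psi(w)$ for some $w\in\mathcal W$. Then every solution satisfies $M(t)\ge ct-C$ for some $c>0$. In particular, there is no periodic solution.*

No Diophantine condition on $P$ is needed, and $\mathcal W$ may have infinite dimension. The theorem leaves undecided only the borderline case, where the non-strict form of (24) holds with equality for some $w\ne0$.

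**Proof:** We start with assertion 2. After convolution in time we may assume that $w\in C^\infty(\mathbb R;V)$, since convolution does not increase $\Psi$. Along a strong solution,
$$\tfrac d{dt}\big((v,\dot w)+a(u,w)\big)=(f,\dot w)-(s,B\dot w)_S\ge(f,\dot w)-\kappa_\infty\int_\Omega\psi(B\dot w).$$
The right side is periodic with positive mean. The integrated inequality extends to all solutions by density. Thus $\|X(t)\|\ge ct-C$, and (23) gives the claim.

For assertion 1, let $X$ be the strong solution with $X(0)=0$, and put $a_n=\|X(nP)\|$. A nonexpansive self-map of a closed convex subset of a Hilbert space has a fixed point if it has a bounded orbit [BP]. By (4), the period map is nonexpansive on $\mathcal C$. So it suffices to show that $(a_n)$ is bounded.

Suppose that it is not. Let $n\to\infty$ along indices for which $a_n=\max_{j\le n}a_j\to\infty$. Put
$$J=[0,nP],\qquad T=nP/3,\qquad N=2a_n.$$
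By (4), $\|X\|\le N$ on $J$ for large $n$.

*Step 1: the mean amplitude is of order $N$.* Periodicity of $f$ and (4) give $\|X(t+jP)-X(t)\|\le a_j$. Hence $a_n\le a_j+a_{n-j}$. Also $\|X(t)\|\ge a_j-C$ on $[(j-1)P,jP]$. Sum over $n/3+1\le j\le2n/3-1$, a range which is invariant under $j\mapsto n-j$. This gives $[\|X\|]\ge a_n/3$ for large $n$. By (23),
$$[M^2]\ge c_1N^2,\tag{25}$$
with $c_1>0$ independent of $n$.

*Step 2: the mean dissipation is $o(N)$.* Let $\mathcal D(t)=\iint r\psi(\dot p)\,d\mu\,dx$, and define
$$\omega_n=\frac1{nN}\int_J\mathcal D,\qquad w_n(t)=\frac1{nN}\sum_{j=0}^{n-1}u(t+jP)\quad(0\le t\le P).$$
The functions $w_n$, $\dot w_n$ and $\ddot w_n$ are uniformly bounded in $V$, $H$ and $V^*$ respectively. Along a subsequence, $(w_n(t),\dot w_n(t))$ converges weakly in $V\times H$, for every $t$, to some $(w(t),\dot w(t))$.

Since $f$ and $s$ are bounded and $N\to\infty$, we have $\ddot w+Aw=0$. The values of $(w_n,\dot w_n)$ at $0$ and $P$ differ by $O(1/n)$. Hence $w\in\mathcal W$.

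The energy identity $\frac12\frac d{dt}\|X\|^2+\mathcal D=(f,v)$ gives $\omega_n\le\int_0^P(f,\dot w_n)$. On the other hand, $Bu=p+s$ and $\psi$ is sublinear, so for $t<t'$
$$\psi\big(Bu(t')-Bu(t)\big)\le\int_t^{t'}\psi(\dot p)+Cr.$$
Multiply by $r$ and integrate in $(x,r)$ to obtain
$$\kappa_\infty\int_\Omega\psi\big(Bu(t')-Bu(t)\big)\le\int_t^{t'}\mathcal D+C.$$
Fix a partition of $[0,P]$ into $I$ intervals. Sum the last inequality over these intervals and their translates by $jP$, $0\le j<n$. Sublinearity gives
$$\kappa_\infty\sum_i\int_\Omega\psi\big(Bw_n(t_{i+1})-Bw_n(t_i)\big)\le\omega_n+\frac{CI}N .$$
By weak lower semi-continuity,
$$\kappa_\infty\Psi(w)\le\liminf\omega_n\le\limsup\omega_n\le\int_0^P(f,\dot w).$$
Condition (24) forces $w=0$, and so $\omega_n\to0$.

*Step 3: conclusion.* Apply Theorem 3.1 with $q=1$, $\gamma=7/4$, $\rho=r_0$ and $\eta=c_1/2$. Its hypotheses hold for large $n$. For $\tau\le\Gamma$ we have two bounds,
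$$D(\tau)\le CN\tau\omega_n,\qquad D(\tau)\le CN\tau^2.$$
The first follows from $\mathcal L(t,t')\le C\mathcal D(t')$. The second follows from (8), because $\|\delta_hX(0)\|\le Ch$ and $\int_J\|\delta_hf\|_2\le Cnh$ for $h\le\Gamma$.

By dominated convergence, $\sum_{\tau\le\Gamma}\tau^{-7/4}D(\tau)=o(N)$. Then (9) gives $[M^2]\le\frac12c_1N^2+o(N^2)$, which contradicts (25). ∎

**Corollary 5.3** *Let $d\le3$, $\int r^2d\mu<\infty$ and $Z=-Z$. Let $\lambda^2$ be a simple eigenvalue of $A$ with eigenfunction $\phi$, where $\lambda>0$. Suppose that $j^2\lambda^2$ is not an eigenvalue for any integer $j\ge2$. Take $f=g\cos\lambda t$ with $g\in H$. If*
$$|(g,\phi)|<\frac4\pi\,\kappa_\infty\int_\Omega\psi(B\phi)\,dx,$$
*then there is a $2\pi/\lambda$-periodic solution, and all solutions are bounded. If the opposite strict inequality holds, all solutions grow linearly.*

**Proof:** For $P=2\pi/\lambda$, the elements of $\mathcal W$ satisfy $\dot w=b\phi\cos(\lambda t+\vartheta)$ with $b\ge0$. For such $w$,
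$$\int_0^P(f,\dot w)=\frac{\pi b}\lambda(g,\phi)\cos\vartheta,\qquad\Psi(w)=\frac{4b}\lambda\int_\Omega\psi(B\phi).$$
Apply Theorem 5.2. ∎

The factor $4/\pi$ is the one in Caughey's threshold for a single oscillator [C].
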